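# All weak limits of surfaces with an integral curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. X. Chen showed that conformal metrics on a surface with bounded area and bounded $L^2$ curvature subconverge to a bubble tree, and asked for the set of all cluster points. We determine this set for closed surfaces, for every $L^p$ bound with $1<p<\infty$, with fixed or varying conformal class. The limits are finite graphs of cusped surfaces whose edges carry countable strings of cusped cylinders and arbitrary amounts of lost area. Every such object of finite energy is a limit of smooth metrics with convergence of both area and energy. The compactness statement needs only uniform integrability of the curvature. We deduce sharp bounds for the number and size of bubbles.

## 1. Introduction and results

Surfaces are connected and oriented, $S^1=\mathbb R/2\pi\mathbb Z$, $1<p<\infty$ and $1/p+1/q=1$. For a metric with Gauss curvature $K$, write $A$ for the area and
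$$E_p=\int|K|^p\,dA,\qquad W_p=A^{1/q}E_p^{1/p}.$$
The quantity $W_p$ is scale invariant. A *bubble point* of a sequence of metrics is an atom of the weak limit of the area measures.

### Previous results

Chen's Theorem A [5] treats a fixed conformal class with $A$ and $E_2$ bounded. It produces a finite tree of bubbles. The tree depends on a filter $\varepsilon$ and can grow without bound as $\varepsilon\to0$. It may contain *ghosts*, which are vertices where the limit vanishes, and area may be lost in the necks. The area $a$ and energy $e$ concentrated at a bubble point satisfy $ae\ge4\pi^2$.

When the base limit does not vanish, its singularities are weak cusps, the bubbles do not vanish, and the sharp bound is $ae\ge16\pi^2$. See Chen [6, Theorems 4.1 and 4.2] and Chen–Chen–He [4].

For varying conformal class, Bavard–Pansu [1] approximate surfaces of bounded curvature and area by graphs. Shioya [10] describes Gromov–Hausdorff limits when the diameter and $\int|K|\,dA$ are bounded. Schiemanowski [9] describes pointed limits when $A$ and $E_p$ are bounded, and gives an example with infinitely many components.

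To my knowledge, none of these works determines which bubble limits occur under an $L^p$ bound, or at what energy.

### The limit objects

A *weak metric* on a Riemann surface is locally $e^{2u}|dz|^2$ with $u,\Delta u\in L^1_{\rm loc}$. Its curvature is defined by $K\,dA=-\Delta u\,dx\,dy$. On a cylinder with metric $e^{2u}(dt^2+d\theta^2)$, let $\bar u(t)$ be the mean of $u(t,\cdot)$. Then $\bar u\in C^1$ and
$$2\pi\big(\bar u'(t_1)-\bar u'(t_2)\big)=\int_{[t_1,t_2]\times S^1}K\,dA.\tag{1}$$
If a compact surface $Y$ is bounded by coordinate circles $t=t_i$, with $t$ increasing outward, the Gauss–Bonnet formula reads
$$\int_YK\,dA+2\pi\sum_i\bar u'(t_i)=2\pi\chi(Y).\tag{2}$$

A *piece* $X$ is a closed Riemann surface minus a finite set, with a weak metric of finite area and finite $\int|K|\,dA$. Give each end a holomorphic coordinate $z=e^{-(t+i\theta)}$, $t\ge0$. Let $X^R$ be $X$ with the parts $t>R$ removed.

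By (1), $\alpha=-\lim\bar u'$ exists at each end. Jensen's inequality gives $\int e^{2\bar u}dt<\infty$, so $\alpha\ge0$ and $\bar u\to-\infty$. The end is a *cusp* if $\alpha=0$. This is Chen's weak cusp, and it need not be complete. A piece is *cusped* if all its ends are cusps; then $\int_XK\,dA=2\pi\chi(X)$. A *bead* is a cusped piece conformal to $\mathbb R\times S^1$. A *plane* is a piece conformal to $\mathbb C$.

A *string* is a compact interval, possibly a point, with an at most countable family of disjoint open subintervals. Each subinterval is labelled by a bead whose area is its length, and the two ends of the bead are assigned to its two endpoints. The measure of the rest of the string is the *lost area*.

A *configuration* $\mathcal G$ is a finite connected graph, with loops and multiple edges allowed, together with:

- a cusped piece $X_v$ at each vertex, whose ends correspond bijectively to the half-edges at $v$;
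- a string on each edge.

Its genus is defined by $\chi(\mathcal G)=\sum_v\chi(X_v)$. Its area $A(\mathcal G)$ is the total area of the $X_v$ plus the total length of the strings. Its energy $E_p(\mathcal G)$ is the sum of the energies of all its pieces, including the beads.

Let $F$ be a finite set of pieces containing all vertices. Delete from the strings the intervals of the beads in $F$. The remaining closed intervals, possibly points, are the *gaps* of $F$. Each lies between two ends of members of $F$.

**Definition.** Closed surfaces $(\Sigma_n,g_n)$ *converge to* $\mathcal G$ if each piece $(X,g)$ has orientation-preserving embeddings $f_n:X^{R_n}\to\Sigma_n$, with $R_n\to\infty$, such that the following hold.

- **(L1)** $f_n^*g_n=e^{2U_n}h_n$ and $g=e^{2U}h$, where $h_n\to h$ smoothly on compact sets, and $U_n\to U$, $e^{2U_n}\to e^{2U}$ in $L^1_{\rm loc}$.
- **(L2)** For each $F$ and $R$ and all large $n$, the sets $f_n(X^R)$, $X\in F$, are disjoint. Their complement consists of one annulus for each gap, joining the corresponding ends. As $n\to\infty$ and then $R\to\infty$, the area of the annulus tends to the length of the gap.
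- **(L3)** For each $\varepsilon>0$ there are $F$ and $R$ such that, for large $n$, every point of each of these annuli lies on an essential loop of that annulus of length less than $\varepsilon$.

Condition (L3) says that everything outside the pieces collapses, so no filter is involved. In genus one we also admit, for each area, the *collapsed configuration*. It has no pieces and zero energy. Convergence to it means that the areas converge and every point lies on a noncontractible loop of length $o(1)$, uniformly.

Convergence implies $A(g_n)\to A(\mathcal G)$. If $E_p(g_n)$ is bounded, Lemma 1 below shows that $U_n\rightharpoonup U$ in $W^{2,p}_{\rm loc}$, hence locally uniformly. It follows that
$$E_p(\mathcal G)\le\liminf E_p(g_n).\tag{3}$$

### New results

Our hypothesis for compactness is:

**(H)** The areas are bounded, and there is a bounded nondecreasing function $\omega$ with $\omega(0+)=0$ such that $\int_S|K_n|\,dA_n\le\omega(A_n(S))$ for all $n$ and all Borel sets $S$.

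Given bounded areas, (H) holds if $E_p(g_n)$ is bounded. It also holds if $\int\Phi(|K_n|)\,dA_n$ is bounded for some superlinear $\Phi\ge0$.

**Theorem 1.**

**(a)** Let $(\Sigma_n,g_n)$ be smooth closed surfaces of fixed genus satisfying (H), with areas bounded away from zero. A subsequence converges to a configuration of that genus.

**(b)** Conversely, every configuration $\mathcal G$ with $E_p(\mathcal G)<\infty$ is the limit of smooth closed surfaces with
$$A(g_n)=A(\mathcal G),\qquad E_p(g_n)\to E_p(\mathcal G).$$

**(c)** If the metrics in (a) are conformal on a fixed Riemann surface $\Sigma$ of positive genus, then $\Sigma$ minus the bubble points is a vertex of the limit obtained there. Conversely, in any genus, suppose a vertex $X$ in (b) has a compactification $\Sigma$ of the same genus as $\mathcal G$. Then the $g_n$ can be taken conformal on $\Sigma$, converging on $X$ to its metric, with bubble points exactly $\Sigma\setminus X$.

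Thus the finite-energy configurations are exactly the cluster points under an $L^p$ bound. By (3) and (b), $E_p(\mathcal G)$ is exactly the least energy needed to reach $\mathcal G$. Hypothesis (H) cannot be replaced by a bound on $\int|K|\,dA$: two round spheres joined by a shrinking catenoidal neck produce ends with $\alpha=1$.

Put
$$\kappa_p=\frac{2\pi}{\min_{b\in\mathbb R}\|1-bs\|_{L^q(0,1)}},\qquad\text{so that }\kappa_2=4\pi .$$

**Theorem 2.**

**(a)** A configuration with $k\ge1$ planes satisfies $W_p(\mathcal G)\ge(\kappa_p+2\pi)k-2\pi\chi(\mathcal G)$.

**(b)** Suppose conformal metrics $g_n$ of bounded area on a closed Riemann surface $\Sigma$ have $m\ge1$ bubble points, with $m\geq2$ if $\Sigma$ is a sphere. Then
$$\liminf W_p(g_n)\ge(\kappa_p+2\pi)m-2\pi\chi(\Sigma).$$
This is best possible for every $\Sigma$ and every prescribed set of $m$ points. Equality is attained when $m>\chi(\Sigma)$.

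**(c)** Define the *width* of a bead as the maximal length of its circles $\{t\}\times S^1$. If $E_p(\mathcal G)<\infty$, the widths of the beads of $\mathcal G$ are summable. At most $W_p/\pi+C\sqrt{AW_p}/\varepsilon$ of them exceed $\varepsilon$, where $C$ is absolute. Every summable positive sequence of widths occurs.

For $p=2$, part (b) reads
$$m\le\frac{\liminf\sqrt{AE_2}}{6\pi}+\frac{\chi(\Sigma)}3,$$
compared with $m\le\sqrt{AE_2}/2\pi$ in [5]. For $p=2$ and a nonvanishing base, this inequality also follows from the $16\pi^2$ bound and Gauss–Bonnet. Its optimality rests on Theorem 1. Part (c) quantifies the growth of Chen's tree as the filter shrinks.

Chen also allows open domains.

**Theorem 3.** Let $g_n$ be smooth conformal metrics satisfying (H) on a noncompact Riemann surface $\Omega$. Along a subsequence there is a finite set $P$ of bubble points, and the following hold.

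**(a)** If the limit on $\Omega\setminus P$ does not vanish, the sequence converges in the sense of (L1)–(L3) to a tree configuration rooted at $\Omega\setminus P$. All punctures are cusps and there are no ghosts. Every such configuration of finite area and energy is attained, with convergence of area and energy.

**(b)** If that limit vanishes, every end of a nonvanishing bubble is still a cusp, except possibly an end that faces the root and is separated from it by no nonvanishing bubble.

**(c)** If $E_p(g_n)$ is bounded, the area $a$ and energy $e$ concentrated at a point of $P$ satisfy
$$a^{1/q}e^{1/p}\ge2\pi(q+1)^{1/q}.$$
In case (a) the constant improves to $\kappa_p$. Both constants are attained on the disc.

For $p=2$ the sharp unconditional bound is therefore $ae\ge12\pi^2$. The remark after Lemma 2 of [5] states that the best constant for $\sqrt{ae}$ is $4\pi$. That is false when the base limit is allowed to vanish. We do not claim a converse in case (b).

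## 2. Local estimates

The first lemma is the Brezis–Merle estimate [3], combined with Harnack's inequality as in [5, Lemma 6]. Write $D_r$ for the disc of radius $r$.

**Lemma 1.** There are absolute constants $\beta\in(0,1)$ and $C$ with the following property. Let $e^{2u}|dz|^2$ be a weak metric on $D_{10}$ with $A\le1$ and $\int|K|\,dA\le\pi/4$. Then $u=v+H$ with $H$ harmonic, and:

1. the integral of $e^{4|v|}$ over $D_{10}$, and over any segment in $D_{10}$, is at most $C$;
2. $H\le C$ on $D_9$, and $\sup_{D_8}H\le\beta\inf_{D_8}H+C$;
3. if $E_p\le E$, then $\sup_{D_8}u$ and $\|\Delta u\|_{L^p(D_8)}$ are at most $C(p,E)$.

*Proof.* Put $v(z)=\frac1{2\pi}\int_{D_{10}}\log(|z-y|/20)\,\Delta u(y)\,dy$. If $\Delta u\ne0$, let $\nu$ be the probability measure proportional to $|\Delta u|\,dy$. Jensen's inequality gives
$$e^{4|v(z)|}\le\int(20/|z-y|)^{1/2}\,d\nu(y),$$
which proves item 1.

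The mean value property and $H\le e^{2u}+|v|$ give $H\le C$ on $D_9$. Harnack's inequality for $C-H$ proves item 2.

Now $e^u$ is bounded in $L^4(D_9)$. If $E_p\le E$, then $\Delta u=-(Ke^{2u/p})e^{2u/q}$ is bounded in $L^r(D_9)$, where $1/r=1/p+1/(2q)<1$. So $v$ is bounded on $D_8$. Hence $u$ is bounded above there, and $|\Delta u|^p\le C|K|^pe^{2u}$. ∎

Assume (H), and fix $\eta\in(0,1/4]$ with $\omega(2\eta)\le\pi/16$. We record two consequences.

**Cylinders.** Let $a(t)$ be the area of $[t-10,t+10]\times S^1$, and suppose $u$ is continuous. If $a(t)\le\eta$, then
$$\int_{S^1}e^{2u(t,\theta)}d\theta\le C\min\{e^{2\bar u(t)},a(t)\}^{\beta}.\tag{4}$$
To see this, apply Lemma 1 to a disc of radius 10 in the universal cover, which covers each point at most four times. The left side is at most $C\exp(2\beta\inf_{D_8}H)$. Item 1 gives both $\inf_{D_8}H\le\bar u(t)+C$ and $\exp(2\inf_{D_8}H)\le Ca(t)$.

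**Dichotomy.** Let metrics satisfying (H) live on a connected surface, with complex structures converging smoothly on compact sets. We can use holomorphic charts that converge smoothly. Pass to a subsequence so that the area measures converge weakly.

Near a point of limiting mass less than $2\eta$, Lemma 1 applies and $e^{2u_n}$ is bounded in $L^2$. So there are finitely many atoms, each of mass at least $2\eta$. Near any other point, the potentials $v_n$ are precompact in $L^1$. Along a subsequence, $H_n$ either converges or tends to $-\infty$, locally uniformly.

By connectedness, one of the following holds off the atoms, along a subsequence.

- *Ghost case.* The areas of compact sets tend to zero. So do the lengths of coordinate segments, locally uniformly. On cylinders, $\bar u_n\to-\infty$ locally uniformly.
- *Nonvanishing case.* The metrics converge as in (L1) to a weak metric of finite area and finite $\int|K|\,dA$. On cylinders, $\bar u_n\to\bar u$ in $C^1_{\rm loc}$.

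In the second case, (H) and the $L^2$ bound make $\Delta u_n$ locally uniformly integrable. This gives $\Delta u\in L^1_{\rm loc}$ and the $C^1$ convergence.

## 3. Compactness

We treat the closed case and the case of $\Omega$ together, passing to subsequences freely.

### Step 1. A finite decomposition

A *model* consists of finitely many punctured Riemann surfaces $Y$, called components, and a pairing of their punctures. For each $n$, the surface is decomposed into *cores* $f_n(Y^0)$ and *necks*, one neck for each pair. A neck is a conformal cylinder $[0,T_n]\times S^1$ with $T_n\to\infty$.

We require that $f_n$ extend smoothly into the necks by $(t,\theta)\mapsto(t,\theta)$ or $(T_n-t,\theta_n-\theta)$. We also require that the pulled-back complex structures converge smoothly on compact sets to that of $Y$. We may always enlarge the cores by a fixed amount.

An initial model exists in each case.

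- For a fixed Riemann surface, including $\Omega$ and the sphere, take one component and no necks.
- In genus one, either the moduli converge, or the tori are long cylinders with their ends identified. In the latter case take one component $\mathbb R\times S^1$ and one neck.
- In higher genus, use Deligne–Mumford compactness with plumbing coordinates [7, 8]. A subsequence converges to a stable nodal surface. Its terms are obtained by a small deformation of the complex structure away from the nodes and by replacing each node $zw=0$ with $zw=\delta_n\to0$. All components have $\chi<0$.

We refine the model by two operations.

*Operation A.* Suppose a neck contains $t_n$ with $t_n\to\infty$, $T_n-t_n\to\infty$ and $a_n(t_n)>\eta$. Insert a component $\mathbb R\times S^1$ centred at $t_n$, splitting the neck in two.

*Operation B.* Suppose $x\in Y$ is an atom. Enlarge the core to contain $x$ in its interior. Take holomorphic coordinates $z_n\to z$ on a closed disc about $x=\{z=0\}$ containing no other atom. Among the coordinate subdiscs of area at least $\eta$, choose one of least radius $r_n$, with centre $x_n$. Then $r_n\to0$ and $x_n\to0$.

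Change $f_n$ by diffeomorphisms tending to the identity so that $z_n-x_n=z$ near $x$. Puncture $Y$ at $x$. Add the neck $r_n\le|z|\le\rho$, for a small fixed $\rho$, and the component $\mathbb C$ with coordinate $z/r_n$.

In this new component every fixed unit disc has area at most $\eta$ for large $n$, and the central one has area $\eta$. So it has no atoms and is not a ghost. It is a plane, and it is never punctured again.

Apply B until there are no atoms, then A if possible, and repeat. Each B adds at least $\eta$ to the total area of the limit metrics. So does each A not followed by a B. Hence the process stops. After enlarging the cores, **(4) holds throughout every neck** for large $n$.

One adjustment is needed if the initial component is a ghost sphere with exactly one atom. In that case take $z$ stereographic, and restart with $(z-x_n)/r_n$ as the global coordinate. The initial component is then nonvanishing. A closed component without atoms cannot be a ghost, because the area is bounded below. Consequently:

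> Every ghost, except possibly the root $\Omega\setminus P$, has at least one end and has $\chi\le0$.

### Step 2. Bubbles in the necks

Proceed in stages $k=1,2,\dots$. At stage $k$, look for a sequence $t_n$ in a neck with $a_n(t_n)\ge1/k$ whose distances from both ends, and from all sequences already chosen in that neck, tend to infinity. As long as some subsequence admits one, choose it.

The metrics centred at $t_n$ converge to a piece on $\mathbb R\times S^1$ of area at least $1/k$. Call it a *neck bubble*. Each stage is finite, since the total area is bounded. Take a diagonal subsequence. It has the following property.

**(∗)** For each $k$ there is $R$ such that, for large $n$, we have $a_n(t)<1/k$ whenever $t$ is at distance at least $R$ from the ends of its neck and from the sequences chosen at stages $1,\dots,k$.

### Step 3. Thin regions carry no net curvature

A long thin region can have large area, so (H) does not directly control its curvature. The next lemma does.

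**Lemma 2.** For each $\delta>0$ there is $M$, independent of $n$, such that $\operatorname{osc}_I\bar u_n'\le\delta$ on every interval $I$ of a neck on which $\bar u_n\le-M$.

*Proof.* Let $J$ be a component of $\{t\in I:|\bar u_n'|>\delta/4\}$. On $J$ the function $\bar u_n$ is monotone, so (4) gives
$$A_n(J\times S^1)\le C\int_Je^{2\beta\bar u_n}dt\le C'e^{-2\beta M}/\delta .$$
By (1) and (H), $\operatorname{osc}_J\bar u_n'\le\delta/4$ if $M$ is large. If $J=I$, we are done. Otherwise every such $J$ has an endpoint where $|\bar u_n'|=\delta/4$. Then $|\bar u_n'|\le\delta/2$ on all of $I$. ∎

**Lemma 3.** At each end of a component $Y$, the numbers $\bar u_n'(0)$ are bounded. In the closed case there are also constants $c_n(Y)$ such that $\bar u_n(0)=c_n(Y)+O(1)$ at every end of $Y$.

*Proof.* In $\Omega$, every neck circle bounds a disc, so (2) bounds $\bar u_n'$.

In the closed case we use a truncation argument in the style of [2]. Fix a smooth conformal metric on each component, equal to $dt^2+d\theta^2$ on its ends. Let $h_n$ be the metric on $\Sigma_n$ that is conformal to $g_n$, has these area forms on the cores, and equals $dt^2+d\theta^2$ on the necks. Write $g_n=e^{2U_n}h_n$. Then $\|\Delta_{h_n}U_n\|_{L^1(\Sigma_n,h_n)}\le C$.

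Let $c_n=c_n(Y)$ be a median of $U_n$ on $Y^1$. For $\lambda>0$ put $\phi=\min\{(U_n-c_n)_+,\lambda\}$. Integration by parts on $\Sigma_n$ gives $\int|\nabla\phi|^2\le C\lambda$. Since $\phi$ vanishes on at least half of $Y^1$, the Sobolev–Poincaré inequality gives $\int_{Y^1}\phi^4\le C\lambda^2$.

So $\{U_n-c_n\ge\lambda\}\cap Y^1$ has measure at most $C\lambda^{-2}$. The same holds for $c_n-U_n$. Hence $U_n-c_n$ is bounded in $L^1(Y^1)$.

On each end, both $\bar u_n-c_n$ and $\bar u_n''$ are therefore bounded in $L^1(0,1)$. So $\bar u_n-c_n$ is bounded in $C^1[0,1]$. ∎

Define the *flux* of an end of a component or neck bubble by
$$\sigma=-\alpha\quad\text{in the nonvanishing case},\qquad\sigma=\lim_n\bar u_n'(0)\quad\text{for a ghost}.$$
For a ghost $Y$ other than $\Omega\setminus P$, (2) and (H) give
$$\sum_{\text{ends of }Y}\sigma=\chi(Y)\le0.\tag{5}$$

**Lemma 4.** Suppose an end has flux $\sigma<0$. In the coordinate of this end there is $R$ such that, for large $n$, we have $\bar u_n'\le\sigma/2$ from $t=R$ to the far end of the neck. For a ghost end we can take $R=0$. This stretch contains no further neck bubble, and it terminates at a ghost end of positive flux.

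*Proof.* Take $M$ from Lemma 2 with $\delta=|\sigma|/4$. Choose $R$ so that $\bar u_n(R)\le-M$ and $\bar u_n'(R)\le3\sigma/4$ for large $n$.

Consider the maximal interval starting at $R$ on which $\bar u_n'\le0$. There $\bar u_n\le-M$, so Lemma 2 gives $\bar u_n'\le\sigma/2<0$. The interval therefore reaches the far end.

It follows that $\bar u_n(t_n)\to-\infty$ whenever $t_n\to\infty$ within this stretch. This excludes a neck bubble and forces the far component to be a ghost. The flux at its end is at least $|\sigma|/2$. ∎

### Step 4. Cusps and ghosts

Suppose some end has negative flux. Lemma 4 leads to a ghost $Y_1$, entered through an end of positive flux. Unless $Y_1$ is the root $\Omega\setminus P$, (5) gives another end of $Y_1$ with negative flux. Continuing, we obtain ghosts $Y_1,Y_2,\dots$.

In the closed case this never stops. Lemmas 3 and 4 give
$$c_n(Y_{i+1})-c_n(Y_i)\to-\infty\quad\text{for every }i.$$
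This is impossible, because there are only finitely many components and so one repeats.

Thus no end has negative flux. Every nonvanishing end is a cusp, and the neck bubbles are beads. By (5), every ghost has $\chi=0$ and is therefore a cylinder.

For $\Omega$, the model is a finite tree, and the path $Y_1,Y_2,\dots$ never backtracks. So it must stop at the root, which must be a ghost. This proves Theorem 3(b). If the root is not a ghost, no end has negative flux, and we have the same conclusions as in the closed case.

### Step 5. The configuration

In a neck, let $s_n(t)$ be the area of $[0,t]\times S^1$. By a diagonal argument, we may assume that the order of any two chosen sequences $t_n^j$ is eventually constant, that $s_n(t_n^j)\to s^j$, and that $s_n(T_n)\to S$.

Let $b_-$ and $b_+$ be the areas, in the limit metrics, of the two component ends attached to this neck. They are zero for ghosts. The string is $[b_-,S-b_+]$, and bead $j$ occupies
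$$\big(s^j-A_j^-,\ s^j+A_j^+\big),$$
where $A_j^\pm$ are the areas of its halves $\pm t>0$. Local convergence of the area densities shows that these intervals lie in the string, are disjoint, and are in the correct order. It also gives the areas required in (L2). Property (∗) and estimate (4) give the short circles required in (L3).

Finally, erase each ghost cylinder and concatenate its two strings. On a compact part of such a cylinder the area tends to zero, and every point lies on an essential loop of length $o(1)$. So (L2) and (L3) hold for the resulting configuration.

If all components are ghosts, the graph is a cycle and the genus is one. In that case declare one bead to be a vertex. If there is no bead, the limit is the collapsed configuration.

This proves Theorem 1(a) and the compactness assertion of Theorem 3(a). A component of positive genus is not a cylinder, so the first assertion of Theorem 1(c) also follows. ∎

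## 4. Every configuration occurs

By Lemma 1, a piece with $E_p<\infty$ has $u\in W^{2,p}_{\rm loc}$. The energy density is $|\Delta u|^pe^{-2(p-1)u}$, and the weight blows up at a cusp. A cutoff is therefore affordable only if the error decays faster than a specific rate. The next lemma shows that it always does.

**Lemma 5.** On a cusp end with $E_p<\infty$, put $w=u-\bar u$. Then $w\to0$ uniformly as $t\to\infty$. Let $\xi:\mathbb R\to[0,1]$ be smooth, equal to $1$ for $t\le0$ and to $0$ for $t\ge1$, and put
$$u_k=\bar u+\xi(t-k)\,w.$$
The area and energy of $e^{2u_k}(dt^2+d\theta^2)$ on $\{t\ge k\}$ tend to zero as $k\to\infty$.

*Proof.* Let $Q_j=[j,j+1]\times S^1$ and $e_j=E_p(Q_j)^{1/p}$, so that $\sum e_j^p<\infty$. Lemma 1 gives $u\le C$. Hence
$$\|\Delta w\|_{L^p(Q_j)}\le2\|\Delta u\|_{L^p(Q_j)}\le Ce_j.$$
The kernel
$$G(t,\theta)=\frac1{2\pi}\log\big|1-e^{-|t|+i\theta}\big|$$
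inverts $\Delta$ on functions with zero circle means. It has zero circle means, lies in $L^q$, and is $O(e^{-|t|})$ for $|t|\ge1$.

The function $w-G*(1_{t>0}\Delta w)$ is harmonic for $t>0$ and has zero circle means. It is bounded above by $C(1+t)$, because $u\le C$ and $\bar u'$ is bounded. So its $L^1$ norms on circles are $O(1+t)$. Its growing Fourier modes therefore vanish, and it is $O(e^{-t})$. Thus, for $k\ge1$,
$$\sup_{Q_k}|w|\le Ce^{-k}+C\sum_{j\ge0}e^{-|k-j|}\|\Delta u\|_{L^p(Q_j)}.\tag{6}$$
In particular $w\to0$.

Put $\lambda_j=e^{2\bar u(j)/q}$. Since $w$ and $\bar u'$ are bounded, $\|\Delta u\|_{L^p(Q_j)}\le C\lambda_je_j$. The cusp condition $\bar u'\to0$ gives $\lambda_j\le C\lambda_ke^{|j-k|/2}$ for all $j,k$. Substituting in (6),
$$\sup_{Q_k}|w|\le C\lambda_k\Big(e^{-k/2}+\sum_je^{-|k-j|/2}e_j\Big)=o(\lambda_k).$$
Interior elliptic estimates now give $\|w\|_{W^{2,p}(Q_k)}=o(\lambda_k)$.

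The energy of $u_k$ on $Q_j$ is at most $C\lambda_j^{-p}\|\Delta u_k\|^p_{L^p(Q_j)}$. For $j=k$ this is $o(1)$. For $j>k$ we have $\Delta u_k=\bar u''$, so it is at most $Ce_j^p$. Summing proves the energy statement. The area statement holds because $u_k-u$ is uniformly bounded. ∎

We describe rotationally symmetric metrics by their *profile* in the area coordinate $s$, as in Calabi's ansatz:
$$g_\psi=\frac{ds^2}{\psi(s)}+\frac{\psi(s)}{4\pi^2}\,d\theta^2,\qquad dA=\frac{ds\,d\theta}{2\pi},\qquad K=-\frac{\psi''}2.\tag{7}$$
The circles have length $\sqrt\psi$. The conformal coordinate is given by $dt=\pm2\pi\,ds/\psi$, and then $e^{2u}=\psi/4\pi^2$ and $du/dt=\pm\psi'/4\pi$.

Measure $s$ from the tip of a symmetric cusp of finite energy. Its profile then lies in $W^{2,p}(0,a)$, is positive on $(0,a]$, and satisfies $\psi(0)=\psi'(0)=0$.

**Joining two cusps.** Let $\psi_1$ on $[0,a_1]$ and $\psi_2$ on $[0,a_2]$ be two such profiles, and let $\ell\ge0$. Define
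$$\psi(s)=\begin{cases}\psi_1(-s),&-a_1\le s\le0,\\0,&0\le s\le\ell,\\\psi_2(s-\ell),&\ell\le s\le\ell+a_2.\end{cases}$$
The cusp conditions say exactly that $\psi\in W^{2,p}$.

Take a smooth $\zeta$ with values in $[0,1]$, compactly supported in $(-a_1,\ell+a_2)$ and equal to $1$ on $[0,\ell]$. For $\delta>0$, the profile $\psi+\delta\zeta$ is positive. It defines a compact cylinder that agrees with the original ends near its boundary. Its area is $a_1+\ell+a_2$. As $\delta\to0$, its energy tends to the sum of the energies of the two ends.

**Proof of Theorem 1(b).** The collapsed configuration is attained by flat tori. Otherwise enumerate the beads, and let $F_n$ consist of the vertices and the first $n$ beads. Perform three operations.

1. By Lemma 5, make every end of every $X\in F_n$ eventually symmetric, without changing $X^n$. Do this so far out that the total area, the total energy, and $u$ in the uniform norm change by less than $1/n$.
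2. For each gap of $F_n$, join the symmetric parts of its two ends, taking $\ell$ to be the length of the gap. Choose $\delta<n^{-2}$ so small that the total energy changes by less than $1/n$.
3. We now have a closed Riemann surface $\Sigma_n$ with a $W^{2,p}$ conformal factor. Area and energy are continuous in $W^{2,p}$, since $W^{2,p}\subset C^0$. Smooth the factor, changing it uniformly, and changing area and energy, by less than $1/n$. Rescale by $1+o(1)$ to obtain area exactly $A(\mathcal G)$.

The energy of the omitted beads tends to zero, so $E_p(g_n)\to E_p(\mathcal G)$. Conditions (L1) and (L2) hold by construction.

For (L3), the beads satisfy (H) with a common $\omega$, and their areas are summable. By (4), only finitely many have width at least $\varepsilon/2$. Put these and the vertices in $F$. Again by (4), we can choose $R$ so that all circles with $t\ge R$ in the ends of members of $F$ are shorter than $\varepsilon/2$. The three operations multiply circle lengths by $1+o(1)$ and add at most $1/n$. This gives (L3). ∎

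**Proof of the converse in Theorem 1(c).** The genus of $\mathcal G$ is the sum of the genera of its vertices plus the first Betti number of its graph. So the graph is a tree, and every piece other than $X$ has genus zero. On those pieces use Möbius coordinates at the punctures.

The joining operation inserts a conformally standard cylinder between coordinate circles. By induction from the leaves, the part of $\Sigma_n$ beyond each cut circle is a round disc, attached by its standard boundary parametrization. Attaching it simply refills the coordinate disc that was removed.

Hence $\Sigma_n$ is biholomorphic to $\Sigma$, by a map equal to the identity on $X^n$. Each refilled disc shrinks to a puncture and has area bounded below. So the bubble points are exactly the punctures. ∎

The same construction proves the converse in Theorem 3(a). The only change is that the smoothing uses a locally finite partition of unity on $\Omega$, with summable errors.

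## 5. Sharp constants

We use Topping's inequality [11, Theorem 1]. For a smooth Riemannian disc of area $a$ and boundary length $L$,
$$4\pi a\le L^2+2\int_0^a(a-s)K^*(s)\,ds,$$
where $K^*$ is the decreasing rearrangement of $K$.

**Lemma 6.** Every plane satisfies $W_p\ge2\pi(q+1)^{1/q}$. Every cusped plane satisfies $W_p\ge\kappa_p$. Both bounds are attained.

*Proof.* Assume $E_p<\infty$. For a smooth disc $D$ and $b\ge0$, the inequalities of Hölder and Topping give
$$\|1-bs\|_{L^q(0,1)}W_p(D)\ge\int_0^a\Big(1-\frac{bs}a\Big)K^*\,ds\ge(1-b)\int_DK\,dA+b\Big(2\pi-\frac{L^2}{2a}\Big).$$
The inequality between the outer terms extends to $W^{2,p}$ metrics by approximation.

On the end of the plane, the circle lengths satisfy $\int L(t)^2dt\le2\pi A$. So we can exhaust the plane by discs with $L\to0$. By (2), the total curvature is $2\pi(1+\alpha)$. Therefore
$$\|1-bs\|_{L^q(0,1)}\,W_p\ge2\pi\big(1+(1-b)\alpha\big).$$
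Taking $b=1$ gives the first bound.

Put $k_b(s)=\operatorname{sgn}(1-bs)\,|1-bs|^{q-1}$. The minimizer $b_p$ in the definition of $\kappa_p$ satisfies $\int_0^1s\,k_{b_p}\,ds=0$, which forces $b_p>1$. Taking $\alpha=0$ and $b=b_p$ gives the second bound.

For equality, let $b=1$ or $b=b_p$. Take $K=ck_b$, with $c>0$ chosen so that $\int_0^1(1-bs)K\,ds=2\pi$. Set
$$\psi(s)=4\pi s-2\int_0^s(s-r)K(r)\,dr.$$
In both cases $\int_0^1(1-s)K\,ds=2\pi$, so $\psi(1)=0$.

If $b=1$, then $\psi$ is strictly concave, hence positive on $(0,1)$. If $b=b_p$, then also $\int_0^1K\,ds=2\pi$, so $\psi'(1)=0$. In this case $\psi$ is strictly convex on $[1/b,1]$ and concave on $[0,1/b]$. It is again positive on $(0,1)$.

Near $0$, $\psi$ is smooth with $\psi(0)=0$ and $\psi'(0)=4\pi$, so (7) closes up smoothly. Since $\int^1ds/\psi=\infty$, the result is a plane. It has area one, and it is cusped when $b=b_p$. Equality in Hölder's inequality gives $W_p=2\pi/\|1-bs\|_{L^q(0,1)}$. ∎

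For $p=2$ the two profiles are $2\pi s(1-s)(2-s)$, with $AE_2=12\pi^2$, and $4\pi s(1-s)^2$, with $AE_2=16\pi^2$.

**Proof of Theorem 3(c).** Operation B produces at each bubble point a plane with $A\le a$ and $E_p\le e$. In case (a) this plane is cusped. Lemma 6 gives both inequalities.

For equality in the first, pull back the extremal plane with $b=1$ by $z\mapsto nz$ and restrict it to the unit disc. For the second, join the extremal cusped plane, by a string of length zero, to a punctured disc with a finite-area hyperbolic cusp. Then apply the construction of Section 4. ∎

**Proof of Theorem 2(a) and (b).** Hölder's inequality gives
$$W_p(\mathcal G)\ge\sum_vW_p(X_v).$$
Equality holds if the strings have length zero and $E_p(X_v)/A(X_v)$ is independent of $v$.

Each plane contributes at least $\kappa_p$. Every other vertex has $\chi(X_v)\le0$ and contributes at least $\left|\int K\,dA\right|=-2\pi\chi(X_v)$. The Euler characteristics of these other vertices sum to $\chi(\mathcal G)-k$. This proves (a).

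For (b), we may assume that the lower limit is finite and pass to a subsequence attaining it. Operation B creates a different plane at each bubble point. The restart on the sphere does not occur, since $m\ge2$ there. Thus $k\ge m$, and the inequality follows from (a) and (3).

For sharpness, let $P\subset\Sigma$ have $m>\chi(\Sigma)$ points. Give $\Sigma\setminus P$ its complete hyperbolic metric. It is cusped and has $W_p=2\pi(m-\chi(\Sigma))$. Attach an extremal cusped plane at each puncture by a string of length zero. Scale the planes so that $E_p/A=1$ on every vertex. Theorem 1(b) and (c) then give a sequence with equality and with bubble set $P$.

The only remaining case is the sphere with $m=2$. There, give $\Sigma\setminus P$ the profile $\delta s^2(1-s)^2$, which has $W_p=O(\delta)$. Scale the vertices to equalize $E_p/A$ as before, and let $\delta\to0$. ∎

**Proof of Theorem 2(c).** Consider a bead of area $a$ with $\tau=\int|K|\,dA\le\pi$. By Lemma 5 and its proof, $w-G*\Delta u$ is bounded and harmonic with zero circle means. So $w=G*\Delta u$.

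We have $|\sin\theta|\le|1-e^{-|t|+i\theta}|\le2$. Jensen's inequality therefore gives
$$\int_{S^1}e^{|w(t,\theta)|}d\theta\le\sup_{t'}\int_{S^1}e^{\pi|G(t',\theta)|}d\theta\le\int_{S^1}\Big(\frac2{|\sin\theta|}\Big)^{1/2}d\theta<\infty .$$
So the circle at $t$ has length at most $Ce^{\bar u(t)}$.

Both ends are cusps, so $|\bar u'|\le\tau/2\pi$ by (1). Since $e^{2\bar u}\to0$ at both ends,
$$e^{2\bar u(t)}\le\int_{\mathbb R}|\bar u'|\,e^{2\bar u}\le\frac{\tau a}{4\pi^2}.$$
Hence the width is at most $C\sqrt{a\tau}$.

The numbers $\tau$ of all beads sum to at most $W_p(\mathcal G)$. So at most $W_p/\pi$ beads have $\tau>\pi$, and each of these has finite width by (4). By Cauchy–Schwarz, the widths of the others sum to at most $C\sqrt{AW_p}$. This proves both bounds.

Conversely, let $d_j>0$ be summable. The profile
$$\psi_j(s)=16s^2(1-s/d_j)^2,\qquad0<s<d_j,$$
defines a bead of width $d_j$ and area $d_j$, with $|K|\le16$. Placing these beads on a string between two extremal cusped planes gives a configuration of finite energy. By Theorem 1(b) it is a limit of smooth spheres. ∎
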